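\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title{Forbidden holes and forbidden orientations:\\
a short proof and a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guzm\'an-Pro and Hern\'andez-Cruz gave necessary conditions on a set $\cC$ of
integers for the graphs with no hole of length in $\cC$ to be expressible by
finitely many forbidden (acyclic) orientations. We give a short, self-contained
proof of a stronger statement, by walking once around a dumbbell. One further
construction gives an exact answer: such a class is expressible by forbidden
orientations if and only if $\cC$ is finite, and acyclic orientations add only
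the class of chordal graphs. In particular, odd-hole-free graphs are expressible
in neither sense.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{hole} is an induced cycle of length at
least four. For a set $\cC$ of positive integers, let $\cP(\cC)$ be the class of
graphs with no hole whose length is in $\cC$. The integers $1,2,3$ play no role,
so we assume throughout that $\cC\subseteq\{4,5,\dots\}$.

An oriented graph is \emph{$F$-free} if none of its induced subgraphs is
isomorphic to a member of $F$. A class $\cP$ of graphs is \emph{expressible by
forbidden (acyclic) orientations} if there is a finite set $F$ of oriented
graphs, not necessarily connected, such that $\cP$ consists exactly of the
graphs that have an $F$-free (acyclic) orientation. An \emph{oriented cycle} is
any orientation of a cycle.

\paragraph{Previous results.}
Such descriptions were studied by Skrien~\cite{Sk}. For example, chordal graphs
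are expressible by forbidden acyclic orientations. The main theorem of
Guzm\'an-Pro and Hern\'andez-Cruz is the following
\cite[Theorems 16 and 17]{GH}.

\begin{known}
\leavevmode
\begin{enumerate}
\item[(i)] If $\cP(\cC)$ is expressible by forbidden acyclic orientations, then
$\cC$ is finite, or cofinite, or agrees with the set of odd integers from some
point on.
\item[(ii)] If $\cP(\cC)$ is expressible by forbidden orientations, then $\cC$
is finite or agrees with the set of odd integers from some point on.
\end{enumerate}
\end{known}

To my knowledge this is the best result so far, and the proof in~\cite{GH} is
the only one. Its authors propose improving it to a characterization.
Guzm\'an-Pro~\cite{G} later asked whether odd-hole-free graphs are expressible
by forbidden orientations.

\paragraph{What is new.}
Section~\ref{sec:short} proves the following, using no outside results. It
implies Theorem~A at once, and shows that the odd alternative never occurs.

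\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $\cP(\cC)$ is expressible by forbidden acyclic orientations, then
$\cC$ is finite or cofinite.
\item[(ii)] If $\cP(\cC)$ is expressible by forbidden orientations, then $\cC$
is finite.
\end{enumerate}
\end{theorem}

Section~\ref{sec:class}, which is not needed for Theorem~A, completes the
classification.

\begin{theorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item[(i)] $\cP(\cC)$ is expressible by forbidden acyclic orientations if and
only if $\cC$ is finite or $\cC=\{4,5,\dots\}$.
\item[(ii)] $\cP(\cC)$ is expressible by forbidden orientations if and only if
$\cC$ is finite.
\end{enumerate}
\end{theorem}

\paragraph{Comparison and credit.}
The proof in~\cite{GH} first reduces to connected forbidden graphs, using
overlap homomorphisms and an induction over an exhausting sequence of graphs.
It translates oriented cycles into periodic words of a language. It then shows
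that the large permitted lengths are closed under addition, and applies the
structure theorem for additive semigroups of integers. A separate argument about
a cycle with a chord shows that their greatest common divisor is at most $2$.

Here one construction passes directly from a single large permitted length $k$
to every length above $2k$. It refines the walk around two cycles sharing a
vertex in \cite[Lemma 15]{GH}. We put a path between the cycles to adjust the
length of the walk, and a triangle to adjust its parity. The reduction to
connected $F$, the semigroup theorem and the divisor argument are no longer
needed. Two short pigeonhole arguments remain (Lemmas~\ref{lem:copies}
and~\ref{lem:close}). Their ideas appear in \cite[Lemmas 10 and 5]{GH}, and we
prove both in full. Pulling a locally checkable structure back along a
covering-like map is a familiar idea~\cite{An}, and odd closed walks without
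short chords are the classical obstructions to transitive
orientation~\cite{GiH}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:short}

Let $F$ express $\cP=\cP(\cC)$ in either sense. Fix $m\ge2$ such that every
member of $F$ has at most $m$ vertices. Call an oriented graph \emph{good} if it
is $F$-free and, in the acyclic setting, also acyclic. Thus a graph is in $\cP$
exactly when it has a good orientation.

\begin{lemma}\label{lem:copies}
Every $G\in\cP$ has a good orientation $D$ with the following property.
\begin{itemize}
\item[$(*)$] If $Z$ is an oriented cycle of length greater than $m$, and every
$m$-vertex subpath of $Z$ is isomorphic to an induced subgraph of $D$, then $Z$
is $F$-free.
\end{itemize}
\end{lemma}

\begin{proof}
The disjoint union of $m\,2^{|E(G)|}$ copies of $G$ is in $\cP$. In a good
orientation of it, some $m$ copies receive the same orientation $D$. So $D$ is
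good, and so is the disjoint union $mD$ of $m$ copies of $D$. An induced
subgraph of $Z$ on at most $m$ vertices has at most $m$ components, each
contained in an $m$-vertex subpath. Placing these components in different copies
of $D$ gives an induced copy of the subgraph in $mD$. Hence the subgraph is not
isomorphic to a member of $F$.
\end{proof}

\begin{lemma}\label{lem:dumbbell}
If $k\ge m+2$ and $k\notin\cC$, then $n\notin\cC$ for every $n>2k$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=left:{$p_0$}]      (p0) at (-1.8,0)  {};
\node[v,label=below:{$p_1$}]     (p1) at (-0.6,0)  {};
\node[v,label=right:{$p_\ell$}]  (pl) at (1.8,0)   {};
\node[v,label=below:{$a_1$}]     (a1) at (-2.4,-1) {};
\node[v,label=below:{$a_2$}]     (a2) at (-3.6,-1) {};
\node[v,label=above:{$a_{k-2}$}] (a3) at (-3.6,1)  {};
\node[v,label=above:{$a_{k-1}$}] (a4) at (-2.4,1)  {};
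\node[v,label=above:{$b_1$}]     (b1) at (2.4,1)   {};
\node[v,label=above:{$b_2$}]     (b2) at (3.6,1)   {};
\node[v,label=below:{$b_{k-2}$}] (b3) at (3.6,-1)  {};
\node[v,label=below:{$b_{k-1}$}] (b4) at (2.4,-1)  {};
\draw (a2)--(a1)--(p0)--(a4)--(a3);
\draw (b2)--(b1)--(pl)--(b4)--(b3);
\draw (p0)--(p1);
\draw[dashed] (p1)--(pl);
\draw[dashed] (a2) to[bend left=70] (a3);
\draw[dashed] (b2) to[bend left=70] (b3);
\draw[ultra thick] (a4)--(p1);
\end{tikzpicture}
\caption{The dumbbell. The thick edge is present only when $n$ is odd.}
\end{figure}

\begin{proof}
Write $n=2k+2\ell$ or $n=2k+2\ell-1$, with $\ell\ge1$. Let $G$ consist of two
disjoint $k$-cycles $p_0a_1\dots a_{k-1}$ and $p_\ell b_1\dots b_{k-1}$, joined
by a path $p_0p_1\dots p_\ell$. If $n$ is odd, add the edge $a_{k-1}p_1$. A
cycle through this extra edge contains all three vertices of the triangle
$a_{k-1}p_0p_1$, so it is not a hole. Hence the two $k$-cycles are the only
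holes, and $G\in\cP$. Take $D$ from Lemma~\ref{lem:copies}.

Consider the closed walk given by the cyclic sequence
\[
W:\quad a_1,\dots,a_{k-1},\ [p_0],\,p_1,\dots,p_\ell,\
b_1,\dots,b_{k-1},\ p_\ell,\dots,p_0,
\]
where the bracketed term is omitted if $n$ is odd. It has length $n$. Let $Z$ be
the $n$-cycle whose $i$th edge points forwards or backwards according as the
$i$th edge of $W$ does in $D$. The two segments
\begin{gather*}
a_2,\dots,a_{k-1},\ [p_0],\,p_1,\dots,p_\ell,\ b_1,\dots,b_{k-2},\\
b_2,\dots,b_{k-1},\ p_\ell,\dots,p_0,\ a_1,\dots,a_{k-2}
\end{gather*}
of $W$ are induced paths of $G$. They cover $W$ and overlap in $k-3\ge m-1$
terms at each end, so any $m$ cyclically consecutive terms of $W$ lie in one of
them. By $(*)$, $Z$ is $F$-free. If $D$ is acyclic then it has no directed
closed walk, so $Z$ is acyclic too. Thus $Z$ is good, and $n\notin\cC$.
\end{proof}

\begin{lemma}\label{lem:close}
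Let $t\ge m+2$. Suppose $D$ satisfies $(*)$ and has an induced path $R$ with at
least $t(2^t+1)$ edges. Then some subpath of $R$ with at least $t$ edges becomes
an $F$-free oriented cycle when its ends are identified.
\end{lemma}

\begin{proof}
Read the directions of the edges along $R$ as a word over
$\{\leftarrow,\rightarrow\}$, and cut it into blocks of $t$ letters. Two blocks
are equal, so the word has a segment $uvu$ with $|u|=t$ and $v$ possibly empty.
Identify the ends of the subpath that reads $uv$. Any $m-1$ cyclically
consecutive letters of $uv$ occur consecutively in $uvu$, so $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dumbbell}, $\cC$ is finite as soon as it omits some
$k\ge m+2$. In~(i), such a $k$ exists unless $\cC$ is cofinite. In~(ii), apply
Lemmas~\ref{lem:copies} and~\ref{lem:close} to a long path, which is in $\cP$.
This gives an $F$-free oriented cycle of some length $k\ge m+2$, and so
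$k\notin\cC$.
\end{proof}

\section{The complete classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Sufficiency.} If $\cC$ is finite, let $F$ consist of all orientations of
the cycles with length in $\cC$. This works in both senses, since every graph
has an acyclic orientation.

If $\cC=\{4,5,\dots\}$, then $\cP(\cC)$ is the class of chordal graphs, and we
use the known set $F=\{x\leftarrow y\rightarrow z\}$ from~\cite{Sk}. An
acyclically oriented hole has a source, so it is not $F$-free. Conversely, every
chordal graph has a vertex ordering in which the later neighbours of each vertex
form a clique~\cite{FG}. Directing each edge towards its later end gives an
$F$-free acyclic orientation.

\emph{Necessity.} For (ii) this is Theorem~\ref{thm:main}(ii). For (i), keep the
notation of Section~\ref{sec:short} in the acyclic setting, and suppose that
$h\notin\cC$ for some $h\ge4$. We must show that $\cC$ is finite.

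Let $H$ consist of a cycle $c_1\dots c_h$, a vertex $s$ adjacent to $c_1$ and
$c_h$, and a vertex $r$ adjacent only to $s$. Its only hole has length $h$. The
paths
\[
r,s,c_1,c_2,c_3
\qquad\text{and}\qquad
r,s,c_h,c_{h-1},\dots,c_2
\]
are induced and have at most $h$ edges. They traverse $rs$ in the same direction
and $c_2c_3$ in opposite directions. So in every orientation of $H$ at least one
of them is \emph{mixed}, meaning that it has both a forward and a backward edge.

Let $G_0$ be a single vertex, called its root. Form $G_{j+1}$ from $H$ and two
disjoint copies of $G_j$ by identifying their roots with $c_2$ and $c_3$
respectively, and let $r$ be the new root. Gluing two graphs at one vertex
creates no new cycle, so every $G_j$ is in $\cP$. By induction, every
orientation of $G_j$ has an induced path that starts at the root and is a
concatenation of $j$ mixed paths, each with at most $h$ edges. Indeed, follow a
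mixed path in $H$ from $r$ to $c_2$ or $c_3$, and continue in the copy of
$G_{j-1}$ attached there.

Put $t=\max\{m+2,2h\}$ and $j=t(2^t+1)$. Orient $G_j$ as in
Lemma~\ref{lem:copies}, and let $R$ be such a path. By Lemma~\ref{lem:close},
some subpath of $R$ with $k\ge t$ edges closes up to an $F$-free oriented cycle.
Since $k\ge2h$, this subpath contains one of the mixed paths entirely, so the
cycle is acyclically oriented. Hence $k\notin\cC$. As $k\ge m+2$,
Lemma~\ref{lem:dumbbell} shows that $\cC$ is finite.
\end{proof}

The first half of the next statement answers the question from~\cite{G}.

\begin{corollary}
Neither the odd-hole-free graphs nor the perfect graphs are expressible by
forbidden orientations or by forbidden acyclic orientations.
\end{corollary}

\begin{proof}
The odd-hole-free case follows from Theorem~\ref{thm:main}. Suppose that $F$
expresses the perfect graphs, and choose $m$ as before. Lemma~\ref{lem:copies}
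still holds, since it uses only closure under disjoint unions. Take the dumbbell
$G$ with $k\ge m+2$ even and $n=2k+1$. It is a bipartite graph plus one edge, so
it is $3$-colourable. It has no odd hole, so its triangle-free induced subgraphs
are bipartite. Hence $G$ is perfect. The proof of Lemma~\ref{lem:dumbbell} now
gives a good orientation of the $(2k+1)$-cycle, which is not perfect, a
contradiction.
\end{proof}

\end{document}
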